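\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\err}{\mathfrak{e}}

\title[Invariant measure selection by noise]{Invariant measure selection by noise\\ A Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a five-mode Galerkin truncation of the two-dimensional Navier--Stokes equations, with viscosity $\nu$ and a fixed white-in-time force multiplied by $\sqrt\nu$. For every $\nu>0$ it has a unique invariant measure, which has a smooth density and full support. We prove that these measures do not converge as $\nu\to0$. Each accumulation point remembers $\log\nu$ modulo a fixed period, and the set of accumulation points maps continuously onto a circle. The obstruction is an anomalous term, created at a separatrix, in the balance law of a conserved quantity.
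\end{abstract}
\maketitle

\section{Introduction}

A conservative system has many invariant measures. A common recipe for singling one out is to add a little friction and a matching amount of noise, enough to make the invariant measure unique, and then to remove both. The outcome may depend on the noise. The recipe presumes that, once the noise is fixed, there is an outcome.

This has been confirmed in a number of cases. For Hamiltonian systems with one degree of freedom there is the averaging theory of Freidlin and Wentzell \cite{FW}; see \cite{BvR,BR} for an approach by Dirichlet forms. Kuksin \cite{K13} obtained a unique limit for weakly nonlinear Ginzburg--Landau equations. Mattingly and Pardoux \cite{MP} obtained one for a quadratic system in $\R^3$ with two conserved quantities and noise in two directions.

The motivating example is the vorticity equation of a fluid on the 2-torus,
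\[
\dot q+\nabla^\perp\Delta^{-1}q\cdot\nabla q=\nu\Delta q+\sqrt\nu\sum_j\phi_j(x)\,\dot W^j_t .
\]
Its invariant measures are tight as $\nu\to0$, and their accumulation points are invariant for the Euler equation \cite{K04,KS,GSV}. Kuksin proposed to describe them by an averaged equation for the conserved quantities \cite{K07}. In \cite{MP} it is asked whether the noise selects a unique limit, and what could obstruct this. For Galerkin truncations and similar systems, Bedrossian and Liss \cite{BL} proved uniform bounds on the invariant densities. Sznitman and Widmayer \cite{SW} recently proved convergence of the law of the energy and enstrophy, after adding a random stirring which makes the fast motion ergodic.

We show that for Galerkin truncations of the Navier--Stokes equations selection can fail. Our example consists of two triads with a common mode. The first triad has the nonlinearity of \cite{MP}. The dissipation is the ordinary viscosity, and the noise is additive and misses only one direction. The invariant measure is unique for every $\nu$, yet there are uncountably many inviscid limits. To our knowledge this is the first example of non-convergence for a uniquely ergodic, energy- and volume-preserving system in this scaling.

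The mechanism is as follows. The first triad has a cycle of heteroclinic orbits between two saddles. A trajectory at distance $d$ from the cycle waits near a saddle for a time of order $|\log d|$, and meanwhile the second triad turns through an angle proportional to $\log d$. On each loop the viscosity changes $d$ by an amount of order $\nu$. If $d$ is itself of order $\nu$, this shifts the phase of the second triad by an amount of order one. Such loops are rare, since the noise changes $d$ by about $\sqrt\nu$ per loop, but they occur at a rate of order one on the time scale $1/\nu$. The size of the shift depends on the position of the second triad, which at that moment has been rotated by a multiple of $\log\nu$. In this way $\log\nu$ survives in the limit.

Related effects are known for other quantities. Day \cite{Day} found that the exit distribution across an unstable periodic orbit rotates with the logarithm of the noise intensity; see also \cite{BG}. For deterministic perturbations of Hamiltonian systems, the outcome of a separatrix crossing is sensitive to the small parameter \cite{Nei}, and noise is the standard means of restoring a limit \cite{BF}. Here the oscillation takes place in the presence of the noise and in the invariant measure itself. Besides Melnikov's classical integral, our proof borrows the idea of bounding the Fisher information of the invariant density uniformly in $\nu$, as in \cite{BBPS}.

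Two limitations should be stated. The result concerns a truncation, and does not decide the question for the full equation. Also, our noise is tangent to a hyperplane which is invariant for the inviscid dynamics. H\"ormander's condition holds at every point for every $\nu>0$, but not uniformly in $\nu$ as is assumed in \cite{BL}.

\section{Model System}

Fix an integer $N\ge3$. On $\R^2/2\pi\Z^2$ let $e_j(x)=\cos(k_j\cdot x)$, where
\[
k_0=(2N,0),\quad k_1=(0,N),\quad k_2=(2N,N),\quad k_3=(3N,1),\quad k_4=(5N,1),
\]
and let $P$ be the orthogonal projection onto the span of $e_0,\dots,e_4$. Given $\sigma_1,\sigma_2>0$ and $\eta\in(0,1]$, we consider in this span the equation
\begin{multline}\label{NS}
dq+P(\nabla^\perp\Delta^{-1}q\cdot\nabla q)\,dt=\nu\Delta q\,dt\\
+\sqrt\nu\,\big[\sigma_1(e_1-\sqrt{15}\,e_2)\,dW^1+\sigma_2e_0\,dW^2+\eta e_3\,dW^3+\eta^2e_4\,dW^4\big].
\end{multline}
Here $\nabla^\perp=(-\partial_2,\partial_1)$ and the $W^j$ are independent standard Brownian motions.

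Write $q=(2N)^{-1}\sum w_je_j$, measure time in units of $2N$, and put
\[
\e=8N^3\nu,\qquad \lambda_j=|k_j|^2/|k_0|^2,\qquad r_j=1-1/\lambda_j .
\]
The only triads are $k_l=k_0+k_j$ with $(j,l)=(1,2)$ or $(3,4)$. Each contributes
\[
C_jr_lw_0w_l\ \text{ to }\dot w_j,\qquad -C_jr_jw_0w_j\ \text{ to }\dot w_l,\qquad C_j(r_j-r_l)w_jw_l\ \text{ to }\dot w_0,
\]
where $C_j=(k_0\times k_j)/(2|k_0|^2)$. Thus $C_1=\frac14$, $C_3=\frac1{4N}$, $r_1=-3$ and $r_2=\frac15$. We use the coordinates $\xi=(a,b,z,v)\in\R^3\times\mathbf C$ given by
\begin{gather*}
a=\frac{\sqrt{15}\,w_1+w_2}{10},\qquad b=\frac{\sqrt{15}\,w_1-w_2}{10},\qquad z=\frac{\sqrt{15}}{20}\,w_0,\\
v=v_1+iv_2=\eta^{-1}\big(w_3-i\sqrt{r_4/r_3}\,w_4\big).
\end{gather*}
Then \eqref{NS} becomes
\begin{equation}\label{eps}
\begin{aligned}
da&=\big[za+\e(\tfrac12b-\alpha a)\big]dt,\\
db&=\big[-zb+\e(\tfrac12a-\alpha b)\big]dt+\sqrt\e\,\sigma_b\,dW^1,\\
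dz&=\big[b^2-a^2+\beta\kappa v_1v_2-\e z\big]dt+\sqrt\e\,\sigma_z\,dW^2,\\
dv&=\big[i\kappa zv-\e(\lambda_3v_1+i\lambda_4v_2)\big]dt+\sqrt\e\,(dW^3+i\sigma_v\,dW^4),
\end{aligned}
\end{equation}
with $\alpha=\frac34$, $\sigma_b=\frac{\sqrt{15}}5\sigma_1$, $\sigma_z=\frac{\sqrt{15}}{20}\sigma_2$, $\sigma_v=-\eta\sqrt{r_4/r_3}$, and
\[
\kappa=\frac1N\sqrt{\frac{5r_3r_4}3}>0,\qquad \beta=\frac3{80}\Big(1-\frac{r_3}{r_4}\Big)\eta^2>0 .
\]
As $N\to\infty$ and $\eta\to0$, we have $\kappa,\beta,\sigma_v\to0$ and $(\lambda_3,\lambda_4)\to(\frac94,\frac{25}4)$.

We write the generator of \eqref{eps} as $\BB\cdot\nabla+\e L$, where $L=Z\cdot\nabla+\frac12\sum_{j=1}^4X_j^2$. Here $\BB$ is the truncated Euler field, $Z$ is the linear damping, and the $X_j$ are the constant noise fields. The field $\BB$ is divergence free. Its flow $\varphi_t$ conserves
\[
H=a^2+b^2+z^2+\beta v_1^2,\qquad s=ab\qquad\text{and}\qquad |v|^2,
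\]
and leaves the hyperplanes $\{a=0\}$ and $\{b=0\}$ invariant. On $\{a\ne0\}$ it also conserves
\[
V=v\,|a|^{-i\kappa}.
\]
This last quantity will detect the failure of convergence.

\section{Main Results}

\begin{theorem}\label{thm:unique}
For each $\nu>0$, equation \eqref{NS} has a unique invariant probability measure $\mu_\nu$. It has a $C^\infty$ density and charges every open set. The family $\{\mu_\nu\}$ is tight, and its accumulation points as $\nu\to0$ are invariant under $\varphi_t$.
\end{theorem}

\begin{theorem}\label{thm:main}
Given $\sigma_1,\sigma_2>0$, there are $\eta_0>0$ and $N_0$ such that the following holds whenever $0<\eta\le\eta_0$ and $N\ge N_0$. If $\nu_n\to0$ and $\mu_{\nu_n}$ converges weakly, then $\log\nu_n$ converges in the circle $\R/(\pi/\kappa)\Z$.

In particular $\mu_\nu$ has no limit as $\nu\to0$. The rule $\lim\mu_{\nu_n}\mapsto\lim\log\nu_n$ defines a continuous map from the set of accumulation points onto this circle.
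\end{theorem}

From now on we work with \eqref{eps}, write $\mu^\e$ for its invariant measure, and keep $\sigma_1,\sigma_2$ fixed. Section~\ref{sec:noise} proves Theorem~\ref{thm:unique} and shows that all the measures we meet have a trace on $\{b=0\}$. Section~\ref{sec:fast} states the anomalous balance law for $V$. Assuming it, we show there that the anomalous term is nondegenerate when the two triads are weakly coupled. Section~\ref{sec:det} studies the deterministic orbits and computes the kernel of the anomalous term. Section~\ref{sec:passage} proves the balance law, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

\section{The Invariant Measures with Noise}\label{sec:noise}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The conserved quantity $Q=H+|v|^2$ satisfies $LQ\le C-Q/2$ and $|X_jQ|^2\le CQ$. Hence $LQ^k\le C_k-Q^k/4$ for each integer $k\ge1$. By the Krylov--Bogolyubov argument an invariant measure exists, and every invariant measure satisfies
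\begin{equation}\label{moments}
\int Q^k\,d\mu^\e\le 4C_k
\end{equation}
uniformly in $\e$, $N$ and $\eta$. This gives tightness. Letting $\e\to0$ in $\int(\BB\cdot\nabla\phi+\e L\phi)\,d\mu^\e=0$, $\phi\in C_c^\infty$, shows that accumulation points are invariant under $\varphi_t$.

The $X_j$ span all directions but $\partial_a$, and $[\partial_b,\BB+\e Z]$ has $\partial_a$-component $\e/2$. By H\"ormander's theorem \cite{Hor}, the transition probabilities and the invariant measures have smooth densities. In the associated control system $(b,z,v)$ can follow any smooth path. Once the path of $z$ and the endpoints of the path of $b$ are fixed, the final value of $a$ is a nonconstant affine function of the path of $b$. So every point can be reached at every positive time, and by the support theorem \cite{SV} the transition probabilities have full support. A strong Feller semigroup with this property has at most one invariant probability measure.
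\end{proof}

Apart from \eqref{moments}, the next lemma is the only a priori estimate that we need.

\begin{lemma}\label{lem:fisher}
Let $\mu$ belong to the weak closure of the set of all the measures $\mu^\e$, as $\e$, $N$ and $\eta$ vary. For $X\in\{\partial_b,\partial_z,\partial_{v_1}\}$ we have $X\mu=h_X\mu$ in the sense of distributions, with $\|h_X\|_{L^2(\mu)}\le C$.
\end{lemma}

\begin{proof}
The density $f$ of $\mu^\e$ solves $\e^{-1}\BB\cdot\nabla f+\operatorname{div}(fZ)=\frac12\sum X_j^2f$. For $n\geq 2$ let $F(t)=\int_0^t\log\frac{r+1/n}{r+n}\,dr$. Then $|F(t)|\le C_nt$ and $0\le F''(t)\le1/t$, so that $0\le tF'(t)-F(t)\le t$. Multiply the equation by $F'(f)\zeta(Q/k)$, where $\zeta$ is a cutoff function, and integrate. The term containing $\BB$ vanishes. The terms with derivatives on the cutoff tend to zero as $k\to\infty$, by dominated convergence. We are left with
\[
\frac12\sum_j\int F''(f)|X_jf|^2\,d\xi=|\operatorname{div}Z|\int\big(fF'(f)-F(f)\big)\,d\xi\le|\operatorname{div}Z| .
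\]
Letting $n\to\infty$ gives $\int_{f>0}|X_jf|^2/f\le C$. Therefore $|\int X\phi\,d\mu^\e|\le C\|\phi\|_{L^2(\mu^\e)}$ for $\phi\in C_c^1$. This inequality passes to weak limits and is equivalent to the claim.
\end{proof}

Write $y=(a,z,v)$ and $\xi=(y,b)$. A measure $\mu$ as in Lemma~\ref{lem:fisher} disintegrates as $\mu=\bar\mu(dy)f_y(b)\,db$, where the conditional densities $f_y$ are absolutely continuous and $f_y'=h_{\partial_b}f_y$ \cite[Section 3.5]{Bog}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sup}
\int\big(\sup_bf_y\big)^2\,d\bar\mu\le C .
\end{equation}
Hence $\mu(|b|\le r)\le Cr$, and
\begin{equation}\label{osc}
\int\sup_{|b|\le r}|f_y(b)-f_y(0)|\,d\bar\mu\le\int_{|b|\le r}|h_{\partial_b}|\,d\mu\le C\sqrt r .
\end{equation}
We define the \emph{trace} of $\mu$ to be the finite measure
\[
\ell_\mu(dy)=f_y(0)\,\bar\mu(dy)
\]
on the hyperplane $\{b=0\}$. By \eqref{osc} it is approximated, uniformly in $\mu$, by integrating $\mu$ against an approximate identity in $b$. Consequently
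\begin{equation}\label{tracecont}
\mu_n\Rightarrow\mu\quad\text{implies}\quad\ell_{\mu_n}\Rightarrow\ell_\mu .
\end{equation}
The same disintegration in the variable $v_1$ shows that $\mu(v_1=0)=0$.

\section{The Fast Dynamics}\label{sec:fast}

\subsection{Balance laws for the conserved quantities}

On the time scale $1/\e$, the conserved quantities are moved by $L$. If $\phi$ is a smooth conserved quantity whose derivatives grow at most polynomially, then $\int L\phi\,d\mu^\e=0$. By \eqref{moments}, every accumulation point $\mu$ satisfies
\begin{equation}\label{balance0}
\int L\phi\,d\mu=0 .
\end{equation}
The quantity $V$ is not smooth on $\{a=0\}$, and its balance law has an extra term.

Fix $R>1$ and put $\gamma=(24R)^{-1/2}$. Let $\chi$ be a smooth probability density which is positive on $(\gamma/2,\gamma)$ and zero elsewhere. Let $\psi$ be a smooth even function with values in $[0,1]$, supported in $[-1,1]$ and equal to one near zero.

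\emph{Convention.} The numbers $\beta$, $\kappa$ and a cutoff parameter $\delta>0$ are assumed small enough in terms of $R$. The constants $C$ and $\theta\in(0,\frac12]$, and those implied by $O(\cdot)$, may depend on $R$ but not on $\beta,\kappa,\delta,\e$. The symbol $o(1)$ refers to the limit $\e\to0$ with everything else fixed.

The extra term involves a function $K(H,U)$, defined in Section~\ref{sec:K} for $(3R)^{-1}\le H\le3R$ and $U\in\mathbf C$, $|U|\le3R$. For now we only need the following properties, which are proved there.

\begin{proposition}\label{prop:K}
The function $K$ is continuous and even in $U$, and $|K|\le C\kappa^2$. The function $\omega\mapsto K(H,Ue^{i\omega})$ is $C^1$, with
\[
\partial_\omega K(H,Ue^{i\omega})=i\pi^2\beta\kappa^2\big[H^{-1/2}U^2e^{2i\omega}+O(\beta+\kappa)\big].
\]
\end{proposition}

Let $g=g(H,|v|^2)$ be smooth, with $|g|\le1$, and supported in $\{R^{-1}\le H\le R,\ |v|\le R\}$. With $z^-=\max(-z,0)$, set
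\[
\Gamma=g\,v^2,\qquad \Psi_\mu(\omega)=\int g\,V^2\,K(H,Ve^{i\omega})\,\chi(|a|)\,z^-\,d\ell_\mu .
\]

\begin{theorem}\label{thm:balance}
Suppose that $\e_n\to0$, $\mu^{\e_n}\Rightarrow\mu$ and $\e_n^{i\kappa}\to e^{i\omega}$. Then for all small $\delta$,
\[
\Big|\int\Big[L\Gamma+2i\alpha\kappa\Gamma-i\kappa\big(1-\psi(s/\delta)\big)\frac ba\,\Gamma\Big]|a|^{-2i\kappa}\,d\mu+\Psi_\mu(\omega)\Big|\le C\delta^\theta .
\]
\end{theorem}

The proof is in Section~\ref{sec:passage}. The integral makes sense because $\mu$ does not charge $\{a=0\}\cap\operatorname{supp}g$, by Lemma~\ref{lem:null} below.

\begin{remark}
No noise acts on $a$, so for any smooth $\phi$ we have, on $\{a\ne0\}$,
\begin{equation}\label{LV}
L\big(\phi\,|a|^{-2i\kappa}\big)=\Big[L\phi+2i\alpha\kappa\phi-i\kappa\frac ba\,\phi\Big]|a|^{-2i\kappa}.
\end{equation}
Theorem~\ref{thm:balance} thus says that the principal value of $\int L(gV^2)\,d\mu$ equals $-\Psi_\mu(\omega)$. The principal value depends on $\mu$ alone. If $\Psi_\mu$ is injective modulo $\pi$, then $\mu$ determines $\omega$ modulo $\pi$.
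\end{remark}

\subsection{The weak coupling limit}

By Proposition~\ref{prop:K}, injectivity will follow once the trace is known to have a nonzero fourth angular harmonic in $V$. This is the reason for forcing $v_2$ much more weakly than $v_1$.

\begin{proposition}\label{prop:weak}
Let $\eta_n\to0$ and $N_n\to\infty$. Let $\mu_n$ be an accumulation point of $\mu^\e$, as $\e\to0$, for the parameters $(\eta_n,N_n)$, and suppose that $\mu_n\Rightarrow\mu_*$. Then $R$ and $g$ can be chosen so that, with $H=a^2+b^2+z^2$,
\[
c_*:=\int g\,v^4H^{-1/2}\chi(|a|)\,z^-\,d\ell_{\mu_*}>0 .
\]
\end{proposition}

\begin{proof}
In this proof $\BB$, $L$ and $H$ are taken at the limiting parameters, where $\beta=\kappa=\sigma_v=0$. The measure $\mu_*$ is invariant under the flow of $\BB$. It satisfies \eqref{moments}, \eqref{balance0} and Lemma~\ref{lem:fisher}. Lemma~\ref{lem:null}, applied for every $R$, gives $\mu_*(s=0)=0$.

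\emph{Step 1: $v_2=0$ almost surely under $\mu_*$.}
Apply Theorem~\ref{thm:balance} to $\mu_n$, along a subsequence of values of $\e$ on which $\e^{i\kappa_n}$ converges. Let $n\to\infty$ and then $\delta\to0$. Since $|\Psi_{\mu_n}|\le C\kappa_n^2$ and $\mu_*(a=0)=0$, we get $\int L(gv^2)\,d\mu_*=0$. Take real parts and compare with \eqref{balance0} for $g|v|^2$. This gives
\begin{equation}\label{v2}
\int L(g\,v_2^2)\,d\mu_*=0
\end{equation}
for every real smooth $g(H,|v|^2)$ with compact support in $\{H>0\}$.

We remove the cutoff at $H=0$. Let $\zeta$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\zeta_r=\zeta(\log H/\log r)$ for small $r>0$. Then
\[
|Z\cdot\nabla\zeta_r|\le\frac C{|\log r|},\qquad |X_j\zeta_r|^2\le\frac{C\,\one_{H\le r}}{H\log^2H}.
\]
By Lemma~\ref{lem:fisher}, the square root of the density of $(b,z)$ belongs to $H^1(\R^2)$. Leray's form of the Hardy inequality states that $\int_{|x|<1/2}\phi^2|x|^{-2}\log^{-2}|x|\,dx\le C\|\phi\|_{H^1(\R^2)}^2$. As $H\ge b^2+z^2$, it follows that $(H\log^2H)^{-1}$ is $\mu_*$-integrable near $\{H=0\}$. Hence $X_j\zeta_r\to0$ in $L^2(\mu_*)$.

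Now take $g=\zeta_r\,\zeta(Q/k)$ in \eqref{v2}, and integrate the second order terms by parts once, using Lemma~\ref{lem:fisher}. Letting $r\to0$ shows that \eqref{v2} holds for $g=\zeta(Q/k)$. Letting $k\to\infty$ gives $-2\lambda_4\int v_2^2\,d\mu_*=0$.

\emph{Step 2: the trace charges $\{a\neq0\}$.}
Let $\phi=\phi(s)$ with $\phi'\in C_c^\infty(\R)$. Then
\[
L\phi=\tfrac12\sigma_b^2a^2\phi''+\big(\tfrac12(a^2+b^2)-2\alpha s\big)\phi' .
\]
The function $(b^2-a^2)\phi'=\BB\cdot\nabla(z\phi')$ has mean zero. So \eqref{balance0} reads
\[
\int a^2\big(\tfrac12\sigma_b^2\phi''+\phi'\big)\,d\mu_*=2\alpha\int s\,\phi'\,d\mu_* .
\]
Choose $\phi'(s)=e^{-2s/\sigma_b^2}\tilde\zeta(s)\tanh(s/r)$, where $\tilde\zeta\in C_c^\infty$ is nonincreasing in $|s|$ and $\tilde\zeta(0)=1$. The left side becomes $\frac12\sigma_b^2\int a^2e^{-2s/\sigma_b^2}\big(\tilde\zeta\tanh(s/r)\big)'d\mu_*$, and the term containing $\tilde\zeta'$ is nonpositive. Letting $r\to0$, with \eqref{sup} providing domination, we obtain
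\[
\sigma_b^2\int|a|\,d\ell_{\mu_*}\ge2\alpha\int|s|\,e^{-2s/\sigma_b^2}\tilde\zeta(s)\,d\mu_* .
\]
The right side is positive if the support of $\tilde\zeta$ is wide enough.

\emph{Step 3: conclusion.}
Since $\ell_{\mu_*}\ll\bar\mu_*$, we have $v^4=v_1^4>0$ almost everywhere for $\ell_{\mu_*}$. By Step 2, the support of $\ell_{\mu_*}$ contains a point $y_*$ with $a\ne0$ and $v\ne0$. For $\phi\in C_c(\{a\ne0\})$,
\[
\int\phi\,|a|^{-1}d\ell_{\mu_*}=\lim_{r\to0}\frac1{2r}\int_{|s|<r}\phi\,d\mu_* .
\]
The right side is invariant under the flow, so the support contains the orbit of $y_*$. This orbit is an open half of the circle $a^2+z^2=H(y_*)$, with $v$ constant. Choose $R$ and $g\ge0$ with $g(y_*)>0$. Then $\gamma^2<H(y_*)$, so the orbit meets the open set $\{\chi(|a|)z^->0\}$. Hence $c_*>0$.
\end{proof}

\section{The Deterministic Dynamics}\label{sec:det}

\subsection{Structure of orbits}\label{sec:orbits}

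Assume that $\delta\le\gamma^2/100$, $9R^2\beta\le\gamma^2$ and $\kappa\le1$. For $j=1,2,3$ define the invariant sets
\[
D_j=\big\{(jR)^{-1}\le H\le jR,\ \ |v|\le jR,\ \ |s|\le j\delta\big\}.
\]
On $D_3$ we have $H\ge8\gamma^2$ and $\beta|v|^2\le\gamma^2$. If moreover $|z|\le2\gamma$, then $a^2+b^2\ge3\gamma^2$, and therefore $|a^2-b^2|\ge2\gamma^2$. Thus, on $D_3$,
\begin{equation}\label{strip}
|z|\le2\gamma\quad\Longrightarrow\quad\max(|a|,|b|)\ge\tfrac65\gamma\quad\text{and}\quad\operatorname{sign}(b^2-a^2)\,\BB_z\ge\gamma^2 .
\end{equation}
So an orbit crosses the strip $\{|z|\le2\gamma\}$ in bounded time, upwards if $|b|>|a|$ and downwards if $|a|>|b|$. Below the strip $|b|$ grows and $|a|$ decays exponentially. Above it their roles are exchanged.

An orbit with $s\ne0$ alternates between the two kinds of crossing. For each $c\in[\gamma/2,\gamma]$, it passes transversally through $\{|a|=c,\ z<0\}$ in every time interval of length $C\log(1/|s|)$. An orbit in $\{a=0,\ b\ne0\}$ crosses the strip exactly once, and $b\to0$ exponentially as $t\to\pm\infty$. We call such an orbit heteroclinic. Its points are not recurrent, so Poincar\'e's recurrence theorem gives the following, also when $\beta=\kappa=0$.

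\begin{lemma}\label{lem:null}
If a probability measure $\mu$ is invariant under $\varphi_t$ and $\mu(b=0)=0$, then $\mu(D_3\cap\{s=0\})=0$.
\end{lemma}

\subsection{The Melnikov integral}

Along a heteroclinic orbit, $U=v|b|^{i\kappa}$ is constant. To first order, the viscosity changes $s$ along this orbit by $\e m$, where
\[
m(H,U)=\frac12\int_{-\infty}^\infty b_t^2\,dt=\int_0^{b_+}\frac{b\,db}{\sqrt{H-b^2-\beta(\operatorname{Re}Ub^{-i\kappa})^2}}
\]
and $b_+$ is the zero of the radicand. The function $m$ is even in $U$ and satisfies $C^{-1}\le m\le C$.

It is also smooth in $(H,U,\beta,\kappa)$, up to $\beta=0$ and $\kappa=0$. Indeed, for $b\le\gamma$ the radicand is bounded below, and its derivatives in the parameters are bounded by powers of $|\log b|$. For $b\ge\gamma$ its $b$-derivative is at most $-b$, so its square root can be taken as the variable of integration.

When $\beta=0$ or $\kappa=0$ we have $m=\sqrt{H-\beta(\operatorname{Re}U)^2}$. Consequently, in every $C^k$ norm in $U$,
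\begin{equation}\label{mexp}
m(H,U)=\sqrt H-\frac{\beta(\operatorname{Re}U)^2}{2\sqrt H}+O\big(\beta(\beta+\kappa)\big).
\end{equation}
Finally, $p\mapsto p+m(H,U|p|^{i\kappa})$ has derivative $1+O(\kappa)$ where $|p|\ge\frac12\min m$. So for small $r$,
\begin{equation}\label{window}
\operatorname{Leb}\big\{p\in\R:\ |p+m(H,U|p|^{i\kappa})|\le r\big\}\le Cr .
\end{equation}

\subsection{Definition of $K$}\label{sec:K}

Put $S(x)=|1+1/x|^{-2i\kappa}+|1-1/x|^{-2i\kappa}-2$ and
\[
K(H,U)=\int_0^\infty S\Big(\frac p{m(H,Up^{i\kappa})}\Big)\,dp .
\]
The integral converges absolutely, because $|S(x)|\le C\min(1,x^{-2})$.

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Evenness is clear. Continuity follows from dominated convergence and \eqref{window}. Fix $H$ and $\rho\ge0$, and write $m(\omega)=m(H,\rho e^{i\omega})$. To compute the $l$-th Fourier coefficient of $\omega\mapsto K(H,\rho e^{i\omega})$, shift $\omega$ by $\kappa\log p$ and then substitute $p=m(\omega)x$. The result is the product $J_lM_l$, where
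\[
J_l=\int_0^\infty x^{il\kappa}S(x)\,dx,\qquad M_l=\frac1{2\pi}\int_0^{2\pi}e^{-il\omega}m(\omega)^{1+il\kappa}\,d\omega .
\]

The $M_l$ are the Fourier coefficients of $m\,d\omega/d\omega'$ as a function of the new angle $\omega'=\omega-\kappa\log m(\omega)$. By \eqref{mexp}, this function is $\sqrt H-\beta\rho^2\cos^2\omega'/(2\sqrt H)+O(\beta(\beta+\kappa))$ in $C^4$. Hence
\[
M_{\pm2}=-\frac{\beta\rho^2}{8\sqrt H}+O\big(\beta(\beta+\kappa)\big),\qquad |M_l|\le\frac{C\beta(\beta+\kappa)}{l^4}\quad(l\ne0,\pm2).
\]

With $\Lambda_\pm=\log|1\pm1/x|$, Taylor's formula gives
\[
S(x)=-2i\kappa\log|1-x^{-2}|-2\kappa^2(\Lambda_+^2+\Lambda_-^2)+O\big(\kappa^3(|\Lambda_+|^3+|\Lambda_-|^3)\big).
\]
We use two classical integrals:
\[
\int_0^\infty x^{it}\log|1-x^{-2}|\,dx=-\frac{i\pi\tanh(\pi t/2)}{1+it},\qquad\int_0^\infty(\Lambda_+^2+\Lambda_-^2)\,dx=\pi^2 .
\]
The first follows from the Mellin transform $\int_0^\infty x^{w-1}\log|1-x|\,dx=\frac\pi w\cot\pi w$, valid for $-1<\operatorname{Re}w<0$. The second says that the Hilbert transform preserves the $L^2$ norm of $\one_{[-1,0]}$. They yield $|J_l|\le C(1+|l|)\kappa^2$ for all $l$, and
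\[
J_l=-\pi^2(l+2)\kappa^2+O(\kappa^3)\qquad\text{for }l=\pm2 .
\]
Therefore $\sum_l|J_lM_l|\le C\kappa^2$, and
\[
J_2M_2=\beta\kappa^2\Big[\frac{\pi^2\rho^2}{2\sqrt H}+O(\beta+\kappa)\Big],\qquad\sum_{l\ne2}|l\,J_lM_l|\le C\beta\kappa^2(\beta+\kappa).
\]
Differentiating the Fourier series completes the proof.
\end{proof}

\section{Passage near the Separatrix}\label{sec:passage}

We now prove Theorem~\ref{thm:balance}. We first follow one loop of \eqref{eps} for a fixed realization of the noise, and then sum over the loops of the stationary process.

\subsection{A single loop}

Let $\Sigma=\{\xi\in D_2:\ z<0,\ \gamma/2\le|a|\le\gamma\}$. Consider the solution started at $\xi_0=(y,b_0)\in\Sigma$, and put
\[
c=|a_0|,\qquad t_+=\inf\{t>0:\ |a_t|=c,\ z_t<0\},\qquad\tau_t=\int_0^t(z_r-\e\alpha)\,dr .
\]
The equation for $a$ gives
\begin{equation}\label{defu}
a_t=a_0e^{\tau_t}(1+u_t),\qquad u_t=\frac\e{2a_0}\int_0^tb_re^{-\tau_r}\,dr .
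\end{equation}
Set
\[
\varrho=\e^{0.49},\qquad T=4\gamma^{-1}\log(1/\e),\qquad\GG=\Big\{\sqrt\e\sup_{t\le T}|W_t|\le\varrho\Big\},
\]
so that $\P(\GG^c)=O(\e^{10})$. On $\GG$, the solution minus its noise term solves $\dot\xi=\BB(\xi)$ up to an error $O(\varrho)$. Hence, for $t\le T$,
\begin{equation}\label{drift}
H,\quad s,\quad|v|^2\quad\text{and}\quad v_te^{-i\kappa\tau_t}\quad\text{change by }O(\varrho T).
\end{equation}
In particular $\xi_t\in D_3$ when $\e$ is small. By Gronwall's lemma, for $t,t+r\in[0,T]$ and $\xi'\in D_3$,
\begin{equation}\label{gronwall}
|\xi_{t+r}-\varphi_r(\xi')|\le C\big(\varrho+|\xi_t-\xi'|\big)e^{C|r|} .
\end{equation}
Below, $H(y)$ and $V(y)$ are the values of $H$ and $V$ at $(y,0)$.

\begin{lemma}\label{lem:loop}
There are $\theta>0$ and a measurable function $b^*=b^*(y,W)$, with $|b^*|\le C\varrho$ on $\GG$, which have the following property. Put
\[
p=\frac{a_0(b_0-b^*)}\e,\qquad m_p=m\big(H(y),V(y)|\e p|^{i\kappa}\big).
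\]
Call $(\xi_0,W)$ good if $W\in\GG$, $|p|\ge\e^{0.1}$ and $|p+m_p|\ge\e^{\theta/6}$. If $\e$ is small enough, then for every good pair $t_+<T$ and
\[
u_{t_+}=\frac{m_p+O\big(|\e p|^\theta+\e^{\theta/3}\big)}p .
\]
\end{lemma}

It is essential that $b^*$ does not depend on $b_0$. The noise moves the window $|p|\lesssim1$ by much more than its width, but it does not change that width.

\begin{proof}
\emph{Step 1: the approach to the saddle.}
Let $y^\circ=(a^\circ,z^\circ,v^\circ)$ solve the equations for $(a,z,v)$ with $b$ replaced by $0$, with the same noise and with $y_0^\circ=y$. The estimate \eqref{drift} for the conserved quantities also applies to $(y^\circ,0)$. So \eqref{strip} gives $z^\circ\le-2\gamma$ and $|a_t^\circ|\le ce^{-2\gamma t}$ on $[0,T]$. Let $b^\circ$ be the pathwise solution of
\[
db^\circ=\big[-(z^\circ+\e\alpha)b^\circ+\tfrac12\e a^\circ\big]dt+\sqrt\e\,\sigma_b\,dW^1,\qquad b_T^\circ=0 .
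\]
This equation is contracting backwards in time, so $|b^\circ|\le C\varrho$ on $[0,T]$. Define
\[
b^*=b_0^\circ,\qquad d=b-b^\circ,\qquad\hat b=d_0=\e p/a_0 .
\]
For a good pair, $|\hat b|\ge\e^{1.1}$.

Let $t_1$ be the first time at which $|b|=c$. When $|a|=c$ we have $\frac d{dt}|a|=cz+O(\e)$. By \eqref{strip} and \eqref{defu} it follows that, on $(0,t_1\wedge T]$,
\[
z_t\le-2\gamma,\qquad|a_t|<c,\qquad|a_t|\le ce^{\tau_t}+C\e .
\]
The noise cancels in $y_t-y_t^\circ$, and the term $z(a-a^\circ)$ is contracting. So on this interval $\Delta=|a-a^\circ|+|z-z^\circ|+|v-v^\circ|$ satisfies
\[
\dot\Delta\le C(\kappa+\e+e^{-\gamma t})\Delta+C(d^2+\varrho^2).
\]
Since $\kappa$ is small, $e^{C\kappa T}\le\e^{-0.01}$, and therefore
\[
\Delta_t\le C\e^{-0.01}T\Big(\sup_{r\le t}d_r^2+\varrho^2\Big).
\]

Let $E_t=e^{\tau_t+2\e\alpha t}$, which decreases at rate at least $\gamma$. We have
\[
\frac d{dt}(Ed)=E\big[-(z-z^\circ)b^\circ+\tfrac12\e(a-a^\circ)\big]=O(\varrho E\Delta).
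\]
As long as $|Ed-\hat b|\le|\hat b|/2$, we have $E_t\sup_{r\le t}d_r^2\le C|\hat b|$, because $|d|\le2c$. Integrating,
\[
|E_td_t-\hat b|\le C\e^{0.48}T^2\big(|\hat b|+\e^{0.98}\big)\le\e^{1/3}|\hat b| .
\]
By continuity this holds on all of $[0,t_1\wedge T]$. We conclude that
\begin{equation}\label{t1}
t_1\le1.1\,\gamma^{-1}\log(1/\e)+C,\qquad e^{-\tau_{t_1}}=\frac{b_{t_1}}{\hat b}\big(1+O(\e^{1/3})\big).
\end{equation}

\emph{Step 2: the shape of the rest of the loop.}
By \eqref{gronwall} and Section~\ref{sec:orbits}, there is a time $t_2\le t_1+C$ at which $z>0$ and $|b|=c/2+O(\varrho)$. On $[t_1,t_2]$ we have $|b|\ge c/4$, and hence $|a|\le 12\delta/c<c$. Let $t_3$ be the first time after $t_2$ at which $|a|=c$. On $[t_2,t_3\wedge T]$ the equation for $b$ is contracting, so $|b|<c$, and $z\ge2\gamma$ by \eqref{strip}. If $t_3<T$, another use of \eqref{gronwall} gives $t_+\wedge T\le t_3+C$. Altogether,
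\begin{equation}\label{weight}
w_t:=e^{\tau_{t_1}-\tau_t}\le Ce^{-\gamma|t-t_1|}\qquad\text{on }[0,t_+\wedge T].
\end{equation}

\emph{Step 3: comparison with a heteroclinic orbit.}
Let $\err=|\e p|+\e^{1/3}$. This is small, since $|\e p|\le3\delta$. Let $\xi^\sharp$ be the point with $a=0$, $b=b_{t_1}$, $z<0$, $H=H(y)$ and $U=V(y)|\e p|^{i\kappa}$. Its $v$-coordinate is $v_0(|\hat b|/c)^{i\kappa}$. By Step 1 and \eqref{drift},
\[
e^{\tau_{t_1}}\le C\err\qquad\text{and}\qquad|\xi_{t_1}-\xi^\sharp|\le C\err .
\]
Let $r_0=\theta_0\log(1/\err)$, with $\theta_0>0$ a small constant. As $z$ is bounded, the first inequality gives $r_0\le t_1$. Also $t_1+r_0\le T$. The second inequality and \eqref{gronwall} give
\[
|\xi_{t_1+r}-\varphi_r(\xi^\sharp)|\le C\err^{2/3}\qquad\text{for }|r|\le r_0 .
\]
In particular $t_1+r_0<t_3$. The $b$-coordinate of $\varphi_r(\xi^\sharp)$ is $b^\sharp_r=b_{t_1}\exp(-\int_0^rz^\sharp)$. So $b_{t_1}w_{t_1+r}=b_r^\sharp+O(\err^{1/2})$ for $|r|\le r_0$. Outside this range we use \eqref{weight} and the exponential decay of $b^\sharp$. For some $\theta>0$ we obtain
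\[
\frac12\int_0^tb_{t_1}b_rw_r\,dr=m_p+O(\err^\theta),\qquad t_1+r_0\le t\le t_+\wedge T .
\]
With \eqref{defu} and \eqref{t1}, this gives $u_t=(m_p+O(\err^\theta))/p$ for the same $t$.

\emph{Step 4: the loop ends before time $T$.}
For a good pair the error $O(\err^\theta)$ is at most $\frac12|p+m_p|$. This is clear for large $|p|$, and for bounded $p$ the error is $O(\e^{\theta/3})$. So for $t_1+r_0\le t\le t_3\wedge T$,
\[
c\ge|a_t|=c\,|1+u_t|\,\frac{e^{\tau_{t_1}}}{w_t}\ge C^{-1}\e\,|p+m_p|\,e^{\gamma(t-t_1)}\ge\e^2e^{\gamma(t-t_1)} .
\]
Hence $t_3\le3.1\,\gamma^{-1}\log(1/\e)+C$, and $t_+<T$.
\end{proof}

\subsection{Counting loops}

Let $(\xi_t)_{t\in\R}$ be the stationary solution. Say that $t$ is a \emph{departure at level $c$} if $\xi_t\in\Sigma$ and $|a_t|=c$. Call it good if the pair formed by $\xi_t$ and the later increments of $W$ is good. The path $a_t$ is $C^1$, with $\dot a=za+\e(\frac12b-\alpha a)$, and $\dot a$ is bounded away from zero on $\Sigma$. Define
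\[
\Pi(d\xi)=\one_\Sigma\,\chi(|a|)\,|\dot a|\,\mu^\e(d\xi),
\]
and let $\E_\Pi$ denote integration against $\Pi\otimes\P$. For bounded measurable $F$, the change of variables $c=|a_t|$ gives
\begin{equation}\label{rice}
\int\chi(c)\ \E\!\!\sum_{\substack{\text{departures }t\in[0,1]\\ \text{at level }c}}\!\!F(\xi_t,W_{t+\cdot}-W_t)\;dc=\E_\Pi F .
\end{equation}

Let $\Pi'(A)=\E_\Pi[\one_{\rm good}\one_{A\cap D_2}(\xi_{t_+})]$. Distinct departures at the same level have distinct return times, and a return which lies in $D_2$ is again a departure. By stationarity, loops may be counted by their end as well as by their beginning. So \eqref{rice} implies
\begin{equation}\label{order}
\Pi'\le\Pi .
\end{equation}
For fixed $y$ and $W\in\GG$, \eqref{window} shows that the values of $b_0$ which are not good have Lebesgue measure at most $C\e(\e^{0.1}+\e^{\theta/6})$. With \eqref{sup} this gives
\begin{equation}\label{bad}
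\E_\Pi[\one_{\rm not\ good}]=o(\e).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:balance}}

Throughout, $\e\to0$ along the given sequence. We use two test functions $G_j=\Gamma_j|a|^{-ij\kappa}$, $j=0,2$. The function $\Gamma_0$ is a smooth function of $(H,s,|v|^2)$ with values in $[0,1]$, equal to one on $D_1$ and supported in $D_2$. The function $\Gamma_2=\psi(s/\delta)\Gamma$ is supported in $D_1$. In both cases $\BB\cdot\nabla\Gamma_j=ij\kappa z\Gamma_j$.

Along a loop, let $Y_t=\Gamma_j(\xi_t)(ce^{\tau_t})^{-ij\kappa}$. Then $Y_0=G_j(\xi_0)$. Since $|a_{t_+}|=c$, \eqref{defu} gives $G_j(\xi_{t_+})=Y_{t_+}|1+u_{t_+}|^{-ij\kappa}$. As $Y$ is bounded, \eqref{bad} yields
\begin{equation}\label{split}
\e^{-1}\int G_j\,d(\Pi'-\Pi)=I_j^\e+A_j^\e+o(1),
\end{equation}
where
\[
I_j^\e=\e^{-1}\E_\Pi\big[Y_{t_+\wedge T}-Y_0\big],\qquad A_j^\e=\e^{-1}\E_\Pi\big[\one_{\rm good}\,Y_{t_+}\big(|1+u_{t_+}|^{-ij\kappa}-1\big)\big].
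\]

\emph{Step 1: the regular term.}
Put $\Xi_j=L\Gamma_j+ij\alpha\kappa\Gamma_j$. We claim that
\begin{equation}\label{regular}
I_j^\e\to\int\Xi_j\,|a|^{-ij\kappa}\,d\mu .
\end{equation}
By It\^o's formula, $I_j^\e=\E_\Pi\int_0^{t_+\wedge T}\Xi_j(\xi_t)(ce^{\tau_t})^{-ij\kappa}dt$. Loops at a given level do not overlap. So \eqref{rice} and stationarity give
\[
I_j^\e=\int\chi(c)\,\E\Big[\one_{\mathcal E_c}\,\Xi_j(\xi_0)\Big(c\exp\int_{t_-}^0(z_r-\e\alpha)\,dr\Big)^{-ij\kappa}\Big]dc .
\]
Here $t_-$ is the last time before $0$ at which $|a|=c$ and $z<0$, and $\mathcal E_c$ is the event that $t_-$ is a departure and $t_->-T$.

Fix $r>0$ and suppose that $\xi_0\in D_2\cap\{|s|\ge r\}$. Outside an event of vanishing probability, the path is uniformly close to $\varphi_t(\xi_0)$ on any bounded interval of negative times. By Section~\ref{sec:orbits}, $\mathcal E_c$ then occurs, $|t_-|\le C_r$, and $|a|\ge C_r^{-1}$ on $[t_-,0]$. By \eqref{defu}, $c\exp\int_{t_-}^0(z-\e\alpha)=|a_0|+o(1)$. The remaining values of $\xi_0$ contribute at most $\|\Xi_j\|_\infty\,\mu^\e(D_2\cap\{|s|\le r\})$. By Lemma~\ref{lem:null} this vanishes as $\e\to0$ and then $r\to0$. This proves \eqref{regular}.

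\emph{Step 2: almost all departures are returns.}
For $j=0$ we have $A_0^\e=0$, and $I_0^\e\to\int L\Gamma_0\,d\mu=0$ by \eqref{balance0}. So $\int\Gamma_0\,d(\Pi-\Pi')=o(\e)$. The measure $\Pi-\Pi'$ is positive by \eqref{order}, and $|G_2|\le C\Gamma_0$. Hence the left side of \eqref{split} tends to zero for $j=2$ as well, and
\begin{equation}\label{sum}
I_2^\e+A_2^\e\to0 .
\end{equation}

\emph{Step 3: the anomalous term.}
Disintegrate $\mu^\e=\bar\mu^\e(dy)f_y(b)\,db$. For fixed $y$ and $W\in\GG$ use $p$ as the variable of integration, so that $db_0=\e\,dp/|a|$ and $|p|\le3\delta/\e$. Put
\[
\Theta=\one_{\rm good}\big(|1+u_{t_+}|^{-2i\kappa}-1\big),\qquad\Theta_0=|1+m_p/p|^{-2i\kappa}-1 .
\]
By Lemma~\ref{lem:loop}, $|\Theta|\le C/(1+|p|)$. By \eqref{drift}, $Y_{t_+}$ differs from $G_2(y,\e p/a)$ by at most $C_{\delta,g}\varrho T$. Also $|\dot a|=|a|z^-+O(\e)$. In view of \eqref{sup}, these errors contribute at most $C_{\delta,g}\varrho T\log(1/\e)=o(1)$. Therefore
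\[
A_2^\e=\E\Big[\one_\GG\int\bar\mu^\e(dy)\,\chi(|a|)z^-\int G_2\Big(y,\frac{\e p}a\Big)f_y\Big(b^*+\frac{\e p}a\Big)\Theta\,dp\Big]+o(1).
\]
The restriction $\xi_0\in D_2$ has been dropped, since for small $\e$ it holds wherever $G_2(y,\e p/a)\ne0$.

We make two replacements. First, we replace $f_y(b^*+\e p/a)$ by $f_y(0)$. By \eqref{osc} the error is at most
\[
C\int_{|p|\le\delta/\e}\frac{(|\e p|+\varrho)^{1/2}}{1+|p|}\,dp\le C\delta^{1/2}+o(1).
\]
Second, we replace $\Theta$ by $\Theta_0$. Let $C_0$ be a large constant. Every $p$ with $|p|\ge C_0$ is good, and Lemma~\ref{lem:loop} gives
\[
|\Theta-\Theta_0|\le C\big(|\e p|^\theta+\e^{\theta/3}\big)/|p| .
\]
The integral of this over $C_0\le|p|\le\delta/\e$ is at most $C\delta^\theta+o(1)$. For good $p$ with $|p|\le C_0$, the ratio $|1+u_{t_+}|/|1+m_p/p|$ is $1+O(\e^{\theta/6})$. The values of $p$ which are not good have measure $o(1)$.

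After these replacements the integrand no longer depends on $W$. Both $G_2(y,\e p/a)$ and $m_p$ are even in $p$, and $\Theta_0(p)+\Theta_0(-p)=S(p/m_p)$. Since $|S(x)|\le C\min(1,x^{-2})$, we have, uniformly in $y$,
\[
\int G_2\Big(y,\frac{\e p}a\Big)\Theta_0\,dp=G_2(y,0)\,K\big(H(y),V(y)\e^{i\kappa}\big)+o(1).
\]
Now $G_2(y,0)=gV^2$, the function $K$ is continuous, and $\ell_{\mu^\e}\Rightarrow\ell_\mu$ by \eqref{tracecont}. Hence
\begin{equation}\label{anomalous}
\limsup|A_2^\e-\Psi_\mu(\omega)|\le C\delta^\theta .
\end{equation}

\emph{Step 4: conclusion.}
Combining \eqref{regular}, \eqref{sum} and \eqref{anomalous},
\[
\Big|\int\big(L\Gamma_2+2i\alpha\kappa\Gamma_2\big)|a|^{-2i\kappa}\,d\mu+\Psi_\mu(\omega)\Big|\le C\delta^\theta .
\]
The function $(\Gamma-\Gamma_2)|a|^{-2i\kappa}$ is a smooth conserved quantity with compact support, so \eqref{balance0} applies to it. Adding that identity, written out by means of \eqref{LV}, proves the theorem.\qed

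\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Recall that $\log\e-\log\nu$ does not depend on $\nu$. Suppose that the first assertion of the theorem fails for parameters $\eta_n\to0$ and $N_n\to\infty$. For each $n$ there is then a measure $\mu_n$ which is the limit of $\mu^\e$ along two sequences $\e\to0$, on which $\e^{i\kappa_n}$ tends to $e^{i\omega_n}$ and $e^{i\omega_n'}$ respectively, with $\omega_n-\omega_n'\notin\pi\Z$. By \eqref{moments} we may assume that $\mu_n\Rightarrow\mu_*$.

Take $R$ and $g$ from Proposition~\ref{prop:weak}. For large $n$, Theorem~\ref{thm:balance} applies to both sequences. The integral in its statement is the same for the two. Letting $\delta\to0$, we find
\begin{equation}\label{equal}
\Psi_{\mu_n}(\omega_n)=\Psi_{\mu_n}(\omega_n').
\end{equation}
The function $\Psi_{\mu_n}$ has period $\pi$, so in \eqref{equal} we may assume that $0<|\omega_n-\omega_n'|\le\pi/2$.

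By Proposition~\ref{prop:K} and \eqref{tracecont},
\[
\frac{\Psi_{\mu_n}'(\omega)}{i\pi^2\beta_n\kappa_n^2}=e^{2i\omega}\int g\,V^4H^{-1/2}\chi(|a|)z^-\,d\ell_{\mu_n}+O(\beta_n+\kappa_n)\longrightarrow c_*e^{2i\omega},
\]
uniformly in $\omega$. For large $n$ the distance to the limit is at most $c_*/\pi$. Integrating from $\omega_n'$ to $\omega_n$,
\[
\frac{|\Psi_{\mu_n}(\omega_n)-\Psi_{\mu_n}(\omega_n')|}{\pi^2\beta_n\kappa_n^2}\ge c_*|\sin(\omega_n-\omega_n')|-\frac{c_*}\pi|\omega_n-\omega_n'|\ge\frac{c_*}\pi|\omega_n-\omega_n'|>0 .
\]
This contradicts \eqref{equal}, and proves the first assertion.

If two sequences of viscosities give the same accumulation point, we may interlace them. So the limit of $\log\nu_n$ in the circle depends only on the accumulation point. Every point $x$ of the circle is attained: take $\log\nu_n=x-n\pi/\kappa$ and extract a convergent subsequence of $\mu_{\nu_n}$.

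Finally, suppose that accumulation points $\mu^{(k)}$ converge to $\mu$ and that their images $x_k$ converge to $x$. Choose $\nu_k<1/k$ with $\mu_{\nu_k}$ within $1/k$ of $\mu^{(k)}$ in the L\'evy--Prokhorov metric, and with $\log\nu_k$ within $1/k$ of $x_k$ in the circle. Then $\mu_{\nu_k}\Rightarrow\mu$, so the image of $\mu$ is $x$. As the circle is compact, the map is continuous.\qed

\begin{thebibliography}{99}

\bibitem{BR} F. Barret and O. Raimond, \emph{An averaging principle for stochastic flows and convergence of non-symmetric Dirichlet forms}, arXiv:2003.07587.

\bibitem{BvR} F. Barret and M. von Renesse, \emph{Averaging principle for diffusion processes via Dirichlet forms}, Potential Anal. \textbf{41} (2014); arXiv:1307.4248.

\bibitem{BBPS} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, \emph{A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations}, Invent. Math. \textbf{227} (2022), 429--516.

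\bibitem{BL} J. Bedrossian and K. Liss, \emph{Quantitative spectral gaps and uniform lower bounds in the small noise limit for Markov semigroups generated by hypoelliptic stochastic differential equations}, arXiv:2007.13297.

\bibitem{BG} N. Berglund and B. Gentz, \emph{On the noise-induced passage through an unstable periodic orbit II: General case}, SIAM J. Math. Anal. \textbf{46} (2014); arXiv:1208.2557.

\bibitem{Bog} V. I. Bogachev, \emph{Differentiable Measures and the Malliavin Calculus}, Amer. Math. Soc., 2010.

\bibitem{BF} M. Brin and M. Freidlin, \emph{On stochastic behavior of perturbed Hamiltonian systems}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 55--76.

\bibitem{Day} M. V. Day, \emph{Cycling and skewing of exit measures for planar systems}, Stochastics Stochastics Rep. \textbf{48} (1994), 227--247.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

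\bibitem{GSV} N. Glatt-Holtz, V. \v Sver\'ak and V. Vicol, \emph{On inviscid limits for the stochastic Navier--Stokes equations and related models}, Arch. Ration. Mech. Anal. \textbf{217} (2015), 619--649.

\bibitem{Hor} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem{K04} S. B. Kuksin, \emph{The Eulerian limit for 2D statistical hydrodynamics}, J. Stat. Phys. \textbf{115} (2004), 469--492.

\bibitem{K07} S. B. Kuksin, \emph{Eulerian limit for 2D Navier--Stokes equation and damped/driven KdV equation as its model}, Proc. Steklov Inst. Math. \textbf{259} (2007), 128--136.

\bibitem{K13} S. B. Kuksin, \emph{Weakly nonlinear stochastic CGL equations}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 1033--1056.

\bibitem{KS} S. Kuksin and A. Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

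\bibitem{MP} J. C. Mattingly and E. Pardoux, \emph{Invariant measure selection by noise: An example}, Discrete Contin. Dyn. Syst. \textbf{34} (2014); arXiv:1403.3593.

\bibitem{Nei} A. Neishtadt, \emph{Averaging method for systems with separatrix crossing}, Nonlinearity \textbf{30} (2017); arXiv:1705.04347.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{On the support of diffusion processes with applications to the strong maximum principle}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. III (1972), 333--359.

\bibitem{SW} A.-S. Sznitman and K. Widmayer, \emph{An inviscid limit to an effective energy-enstrophy diffusion process}, arXiv:2602.15805.

\end{thebibliography}

\end{document}
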